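\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm0}{Theorem}
\newtheorem{prop0}{Proposition}
\newtheorem{cor0}{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{defin0}{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
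\newtheorem{rem0}{Remark}

\begin{document}

\title{Genus One Curves on Certain Kummer Threefolds\\ and the Hilbert Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kummer variety of an abelian threefold with a polarization of type $(1,1,2)$ has the Hilbert property over a finite extension of its ground field, provided that the base curve of the polarization is smooth. This confirms a conjecture of Campana and Corvaja--Zannier on a dense open subset of a six-dimensional moduli space, which meets every isogeny class of abelian threefolds. A very general such Kummer variety contains no rational curve. By means of contact conics to plane quartics, we also give a family with six moduli in which no extension of the ground field is needed.
\end{abstract}

\section*{Introduction}

Let $K$ be a finitely generated field of characteristic $0$, for example a number field, and let $X$ be a normal, geometrically integral, projective variety over $K$. By a \emph{cover} of $X$ we mean a finite surjective morphism $f:Z\to X$ over $K$ with $Z$ normal and integral.

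\begin{defin0}
The variety $X$ has the \emph{Hilbert property} over $K$ if, for any finitely many covers $f_i:Z_i\to X$ of degree at least $2$, the set $X(K)\setminus\bigcup_i f_i(Z_i(K))$ is Zariski dense in $X$.
\end{defin0}

This is a birational invariant, and it holds for $\PP^n$ by Hilbert's irreducibility theorem (see \cite[Chapter~3]{serre}). Corvaja and Zannier \cite{CZ} conjectured that it holds for every smooth, simply connected, projective variety over a number field whose rational points are dense. In the form of the conjecture attributed to Campana and Corvaja--Zannier in \cite{CDJLZ}, a finite extension of $K$ is allowed.

We study this problem for the Kummer variety $\Kum(A):=A/\{\pm1\}$ of an abelian variety $A$ of dimension $g\ge2$. Its resolution is simply connected \cite{spanier} and has Kodaira dimension $0$, and its rational points are dense over a finite extension of $K$ \cite{FJ}. So the conjecture predicts that $\Kum(A)$ has the Hilbert property over some finite extension of $K$. On $A$ itself, ramified covers are controlled by the following result.

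\begin{thm0}[{\cite[Theorem~1.3]{CDJLZ}}]\label{thm:CDJLZ}
Let $A$ be an abelian variety over a finitely generated field $F$ of characteristic $0$, let $\Omega\subset A(F)$ be a Zariski dense subgroup, and let $W_i\to A$ be finitely many ramified covers. Then $\Omega$ contains a coset of a subgroup of finite index, no point of which lifts to any $W_i(F)$.
\end{thm0}

This does not suffice for $\Kum(A)$. Every quadratic twist of $A$ is a double cover of $\Kum(A)$, so one has to find points on infinitely many twists. These points must moreover avoid the covers induced by isogenies. The closest earlier results are as follows.

\begin{itemize}
\item Demeio \cite{demeio} treated the Kummer surface of a product of two elliptic curves of positive rank. Gvirtz-Chen and Mezzedimi \cite{GM} treated all Kummer surfaces after a finite extension. Both papers use elliptic fibrations.

\item Gvirtz-Chen and Huang \cite{GH} treated the Jacobians of curves of genus $2$, and of hyperelliptic curves of any genus with a rational Weierstrass point. They use rational curves on $\Kum(A)$. For $g=3$ these Jacobians form a divisor in the moduli space.

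\item The generalized Kummer varieties attached to abelian surfaces, which form a different class, are treated in \cite{genkum}.
\end{itemize}

For a very general $A$ of dimension $g\ge3$ the first two methods are unavailable. Indeed, Pirola \cite{pirola} proved that $\Kum(A)$ then contains no curve of geometric genus less than $g-2$, and in particular no rational curve. To our knowledge, the conjecture has not been proved for the general member of any moduli space of polarized abelian varieties of dimension at least $3$. We do this for $g=3$ and polarizations of type $(1,1,2)$.

Our first step is to show that a single curve of genus $1$ is enough, if it is suitably placed.

\begin{prop0}\label{prop:criterion}
Let $A$ be an abelian variety over $K$ and let $Y\subset A$ be a smooth, geometrically connected, closed curve over $K$ with $-Y=Y$. Assume the following:
\begin{enumerate}
\item[\rm(a)] The curve $[M]^{-1}(Y)$ is geometrically connected for every $M\ge1$.
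\item[\rm(b)] The differences of the geometric points of $Y\cap A[2]$ generate $A[2]$.
\item[\rm(c)] The quotient $B:=Y/\{\pm1\}$ has genus $1$.
\end{enumerate}
If $B(K)$ is infinite, then $\Kum(A)$ has the Hilbert property over $K$.
\end{prop0}

Now let $A$ be an abelian threefold and let $L$ be an ample line bundle of type $(1,1,2)$ on $A_{\Kbar}$. Then $|L|$ is a pencil, and we write $Y_L$ for its base scheme. Another line bundle giving the same polarization is a translate of $L$, so the next condition depends only on the polarization.

\begin{defin0}
A polarization of type $(1,1,2)$ is \emph{regular} if $Y_L$ is a smooth curve.
\end{defin0}

\begin{prop0}\label{prop:base}
Let $A$ be an abelian threefold over $\Kbar$ with a regular polarization of type $(1,1,2)$.
\begin{enumerate}
\item[\rm(i)] The polarization is given by a symmetric line bundle $L$ with $Y_L\cap A[2]\ne\emptyset$.
\item[\rm(ii)] For any such $L$, the curve $Y_L$ has genus $13$, contains exactly $24$ points of $A[2]$, and satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
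\end{enumerate}
\end{prop0}

These two propositions lead to our main result.

\begin{thm0}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] Let $A$ be an abelian threefold over $K$ with a regular polarization of type $(1,1,2)$. Then $\Kum(A)$ has the Hilbert property over a finite extension of $K$.
\item[\rm(ii)] The regular polarizations form a dense Zariski open subset of the moduli space of abelian threefolds of type $(1,1,2)$.
\item[\rm(iii)] Every abelian threefold over $K$ is isogenous, over a finite extension $K'$, to one whose Kummer variety has the Hilbert property over $K'$.
\end{enumerate}
\end{thm0}

\begin{cor0}\label{cor:twists}
For every abelian threefold $A$ over $K$ there is a finite extension $K'/K$ such that infinitely many quadratic twists of $A_{K'}$ have a Zariski dense set of $K'$-points.
\end{cor0}

In particular $A$ has infinite rank over the maximal abelian extension of $K'$, as predicted by the question of Frey and Jarden \cite{FJ}.

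The extension of the ground field can often be avoided. Let $u,v,w\in K[x,y,z]$ be quadratic forms such that the plane quartic
\[
\mcQ:\ v^2-uw=0
\]
is smooth. We attach the following objects to them (see Section~\ref{sec:mumford}).
\begin{enumerate}
\item[(i)] The equations $u=v=0$ define a divisor $\fd$ of degree $4$ on $\mcQ$. The class $\eta$ of $\fd-K_{\mcQ}$ is a point of order $2$ of the Jacobian $J$ of $\mcQ$.
\item[(ii)] The dual $A_{u,v,w}$ of $J/\langle\eta\rangle$ comes with an isogeny $\phi:A_{u,v,w}\to J$ of degree $2$. The pull-back of the principal polarization has type $(1,1,2)$.
\item[(iii)] The singular members of the net of conics spanned by $u,v,w$ are given by the vanishing of a cubic form, namely the determinant. We denote its zero scheme by $\Delta\subset\PP^2$.
\end{enumerate}

\begin{thm0}\label{thm:ground}
Let $u=xy$.
\begin{enumerate}
\item[\rm(i)] If $\mcQ$ and $\Delta$ are smooth curves and $\Delta(K)$ is infinite, then $\Kum(A_{u,v,w})$ has the Hilbert property over $K$.
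\item[\rm(ii)] Let $K$ be a number field. There is a dense Zariski open subset $\mcU$ of the affine space of pairs $(v,w)$ such that the hypotheses of {\rm(i)} hold at every point of $\mcU(K)$.
\item[\rm(iii)] The family $A_{xy,v,w}$ dominates the moduli space of abelian threefolds of type $(1,1,2)$.
\end{enumerate}
\end{thm0}

\begin{rem0}
Every complex abelian variety is defined over a finitely generated field. Hence Theorem~\ref{thm:main} and Pirola's theorem give smooth projective threefolds with the Hilbert property on which all rational curves lie in one divisor.
\end{rem0}

\begin{rem0}
We do not prove the conjecture for all Kummer threefolds. The points that we construct on $\Kum(A)$ give points on the Kummer variety of any isogenous threefold, but these lie in the image of a cover. In particular, the conjecture remains open for the Jacobian of a general plane quartic. By Pirola's theorem, Proposition~\ref{prop:criterion} cannot apply to a very general abelian variety of dimension at least $4$.
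\end{rem0}

Several of our ingredients have earlier sources. Moving a curve by the maps $[n]$, with $n$ in a suitable progression, and applying Theorem~\ref{thm:CDJLZ} over its function field is the method of \cite{GH}. The additional difficulty in Proposition~\ref{prop:criterion} is that $B$ has unramified covers, and so does not have the Hilbert property itself. Condition (b) and Lemma~\ref{lem:lift} deal with this. Curves of genus $1$ on Kummer varieties of Weil restrictions of elliptic curves were used by Im and Larsen \cite{IL} to obtain infinite rank. The relation between polarizations of type $(1,\ldots,1,2)$ and double covers of elliptic curves is known from the theory of Prym varieties (see Barth \cite{barth} and Ikeda \cite{ikeda}), and we give direct proofs of the facts that we need. Finally, describing a divisor by a pair $(u,v)$ with $v^2-f=uw$ is the analogue for plane quartics of the Mumford representation \cite{mumford}. For quartics it belongs to the classical theory of contact conics \cite[Chapter~6]{dolgachev}.

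There are five sections. Section~\ref{sec:covers} divides the covers of a Kummer variety into two kinds and proves Proposition~\ref{prop:criterion}. Section~\ref{sec:base} proves Proposition~\ref{prop:base}. In Section~\ref{sec:mumford} we use Mumford representations to relate $Y_L$ to the cubic $\Delta$. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main} and~\ref{thm:ground} and Corollary~\ref{cor:twists}, using one explicit triple $(u,v,w)$ which is given in Section~\ref{sec:example}.

\section{Covers of Kummer varieties}\label{sec:covers}

\subsection{Notation and two kinds of covers}

We fix an embedding $\Kbar\subset\CC$ throughout. We use two standard facts, both valid over finitely generated fields: the group of rational points of an elliptic curve is finitely generated \cite{LN}, and a curve of genus at least $2$ has finitely many rational points \cite{FW}.

In this section $A$, $Y$ and $B$ are as in Proposition~\ref{prop:criterion}. Put $X:=\Kum(A)$, let $\pi:A\to X$ be the quotient map, and put $X^\circ:=X\setminus\pi(A[2])$. For an integer $n\ne0$, the restriction of $[n]$ to $Y$ induces a morphism
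\[
\beta_n:B\longrightarrow X
\]
over $K$.

Let $f:Z\to X$ be a cover with $Z$ geometrically integral, and let $W$ be the normalization of $A$ in the generic fiber of $Z\times_XA\to A$. Since $\pi$ has degree $2$, either $W_{\Kbar}$ is irreducible, or it has two components which are interchanged by the involution induced by $[-1]$. Thus either all components of $W_{\Kbar}$ are \'etale over $A_{\Kbar}$, or all of them are ramified.

\begin{defin}
We say that $f$ is of the \emph{first kind} in the former case, and of the \emph{second kind} in the latter.
\end{defin}

\subsection{Covers of the first kind}

\begin{lem}\label{lem:first}
Let $f:Z\to X$ be of the first kind with $\deg f\ge2$. There is an integer $M\ge2$ such that, for every $n\equiv1\pmod M$, the pull-back of $Z$ to $\beta_n^{-1}(X^\circ)$ is a smooth, geometrically connected curve whose smooth compactification is ramified over $B$.
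\end{lem}

\begin{proof}
We work over $\Kbar$. A connected \'etale cover of $A$ is dominated by $[M]:A\to A$ for some $M\ge2$. Choose such an $M$ for a component of $W$. The map $\pi\circ[M]:A\to X$ is the quotient by the group
\[
G:=\{\,a\mapsto\pm a+\tau\mid\tau\in A[M]\,\},
\]
which acts freely over $X^\circ$. By the choice of $M$ we have $Z=A/H$ for a subgroup $H\ne G$.

The curve $Y_M:=[M]^{-1}(Y)$ is smooth, and it is connected by (a). It is stable under $G$, and $Y_M/G=B$. If $n\equiv1\pmod M$, then $[n]:Y_M\to A$ is $G$-equivariant and induces $\beta_n$ on the quotients. Over $\beta_n^{-1}(X^\circ)$ it therefore identifies $Y_M$ with the pull-back of the $G$-torsor $\pi\circ[M]$. Hence the smooth compactification of the pull-back of $Z$ is the connected curve $Y_M/H$.

Put $S:=[M]^{-1}(Y\cap A[2])\subset Y_M$. For $s\in S$ we have $2s\in A[M]$, so the involution $g_s:a\mapsto2s-a$ belongs to $G$. It fixes $s$. By (b), the differences of the points of $S$ generate $A[2M]$. As $g_sg_{s'}$ is the translation by $2(s-s')$, the elements $g_s$ generate $G$.

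If $Y_M/H\to B$ were unramified, then $H$ would contain the stabilizer of every point of $Y_M$, and hence every $g_s$. This contradicts $H\ne G$.
\end{proof}

\subsection{The generic point of $Y$}

For a finite extension $F$ of $K(Y)$, we write $\xi\in Y(F)\subset A(F)$ for the generic point of $Y$, and $\bar\xi\in B(F)$ for its image.

\begin{lem}\label{lem:dense}
The group $\ZZ\xi$ is Zariski dense in $A_F$.
\end{lem}

\begin{proof}
Otherwise its closure is a proper algebraic subgroup. By Poincar\'e's reducibility theorem, $e(\xi)=0$ for some non-zero endomorphism $e$ of $A_{\overline F}$. Every such endomorphism is defined over $\Kbar$, so $e(Y)=0$. Then $Y_{\Kbar}$ lies in a translate of a proper abelian subvariety $A_1\subset A_{\Kbar}$. The image of $[2]^{-1}(Y)$ in $A/A_1$ is a coset of $(A/A_1)[2]$, which is disconnected. This contradicts (a).
\end{proof}

\begin{lem}\label{lem:lift}
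Assume $B(K)\ne\emptyset$ and let $N\ge1$. There is a finite extension $F$ of $K(Y)$ with the following property. If $B_1\to B$ is an unramified cover over $K$ of degree at most $N$ with $B_1(K)\ne\emptyset$, then $\bar\xi$ lifts to $B_1(F)$.
\end{lem}

\begin{proof}
Choose an origin in $B(K)$ and put $m:=N!$. Since $B(K)$ is finitely generated, we can choose $F$ so that $\bar\xi$ and all points of $B(K)$ lie in $mB(F)$.

Given $B_1\to B$, choose an origin in $B_1(K)$. The cover then has the form $p\mapsto\psi(p)+b$, where $b\in B(K)$ and $\psi$ is an isogeny whose degree divides $m$. Thus $[m]=\psi\circ\psi'$ for an isogeny $\psi'$ over $K$. Write $\bar\xi-b=mp$ with $p\in B(F)$. Then $\psi'(p)$ is a lift of $\bar\xi$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:criterion}}

Let $f_i:Z_i\to X$ be finitely many covers of degree at least $2$, and let $U\subset X$ be a dense open subset. We must find a point of $U(K)$ which lifts to no $Z_i(K)$. A normal integral variety with a rational point is geometrically integral, so we may assume that every $Z_i$ is geometrically integral. After shrinking $U$, we may also assume that $U\subset X^\circ$ and that every $f_i$ is \'etale over $U$.

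Let $M\ge2$ be a common multiple of the integers given by Lemma~\ref{lem:first} for the covers of the first kind. Let $F$ be as in Lemma~\ref{lem:lift} for $N=\max_i\deg f_i$. We enlarge $F$ so that all geometric components of the $W_i$ are defined over $F$.

The group $\Omega:=M\ZZ\xi$ is dense in $A_F$ by Lemma~\ref{lem:dense}. We apply Theorem~\ref{thm:CDJLZ} to $\Omega$ and to the components of $(W_i)_F$ for the $f_i$ of the second kind, each followed by the translation by $-\xi$. The resulting coset is Zariski dense. Hence there is an integer $n\equiv1\pmod M$ such that $n\xi\in\pi^{-1}(U)$ and $n\xi$ lifts to none of these $W_i(F)$. Over $\pi^{-1}(U)$ we have $W_i=Z_i\times_XA$, and $\pi(n\xi)=\beta_n(\bar\xi)$. We conclude that
\[
(\ast)\qquad\beta_n(\bar\xi)\ \text{does not lift to $Z_i(F)$ if $f_i$ is of the second kind.}
\]

The open set $B^\circ:=\beta_n^{-1}(U)$ is non-empty, and $T_i:=B^\circ\times_XZ_i$ is finite and \'etale over $B^\circ$. We claim that $T_i(K)$ is finite for every $i$.

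Suppose that a component of $T_i$ has infinitely many $K$-points, and let $B_1$ be its smooth compactification. By Faltings' theorem, $B_1$ has genus at most $1$. By (c) and the Hurwitz formula, $B_1\to B$ is unramified. If $f_i$ is of the first kind, this contradicts Lemma~\ref{lem:first}. If $f_i$ is of the second kind, then Lemma~\ref{lem:lift} gives a lift of $\bar\xi$ to $B_1(F)$. As $\bar\xi\in B^\circ(F)$, this lift lies in $T_i(F)$, contrary to $(\ast)$. This proves the claim.

Since $B^\circ(K)$ is infinite, some $b\in B^\circ(K)$ lifts to no $T_i(K)$. Then $\beta_n(b)\in U(K)$ lifts to no $Z_i(K)$. \qed

\section{The base curve of a polarization of type $(1,1,2)$}\label{sec:base}

\subsection{Symmetric line bundles}

The assertions of Proposition~\ref{prop:base} may be checked over $\CC$. We refer to \cite[Sections~4.6 and~4.7]{BL} for the facts recalled in this subsection.

Write $A=\CC^3/\Lambda$, and let $E$ be the alternating form on $\Lambda$ given by the polarization. Its reduction modulo $2$ is an alternating form on $A[2]\cong\Lambda/2\Lambda$ whose radical $R$ has dimension $2$. A symmetric line bundle $L$ giving the polarization carries a unique involution $\iota$ which lifts $[-1]$ and is trivial on the fiber over $0$. It acts on the fiber over $t\in A[2]$ by $(-1)^{q(t)}$, where $q:A[2]\to\FF_2$ is a quadratic form with polar form $E\bmod2$. Every such quadratic form arises from some $L$.

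If a non-zero section $\sigma\in H^0(L)$ satisfies $\iota\sigma=\varepsilon\sigma$, then
\begin{equation}\label{eq:parity}
(-1)^{\ord_t\sigma}=\varepsilon\,(-1)^{q(t)}\qquad(t\in A[2]).
\end{equation}
As $L$ has no higher cohomology, the holomorphic Lefschetz formula gives
\begin{equation}\label{eq:trace}
\tr\bigl(\iota\mid H^0(L)\bigr)=\frac18\sum_{t\in A[2]}(-1)^{q(t)}.
\end{equation}

\begin{lem}\label{lem:form}
If $q|_R\ne0$, then the sum in \eqref{eq:trace} is $0$. If $q|_R=0$, then $q$ takes one value $40$ times and the other value $24$ times, and the differences of these $24$ points generate $A[2]$.
\end{lem}

\begin{proof}
The translation by $r\in R$ changes $q$ by $q(r)$, which proves the first assertion. Suppose $q|_R=0$. Then $q$ descends to $A[2]/R\cong\FF_2^4$. In symplectic coordinates it is the sum of $q_0=x_1x_2+x_3x_4$ and a linear form, so that $q(x)=q_0(x+c)+q_0(c)$ for some $c$. Its level sets are therefore translates of those of $q_0$. The set $\{q_0=1\}$ consists of the six vectors
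\[
1100,\quad1110,\quad1101,\quad0011,\quad1011,\quad0111,
\]
and each standard basis vector is a difference of two of them. Taking preimages in $A[2]$ proves the second assertion.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:base}}

(i) Choose $L$ with $q|_R=0$. By \eqref{eq:trace} and Lemma~\ref{lem:form}, the trace of $\iota$ on the two-dimensional space $H^0(L)$ is $\pm2$, so $\iota$ acts by a scalar. By \eqref{eq:parity}, all sections vanish on one of the two level sets of $q$. Hence $Y_L\cap A[2]\ne\emptyset$.

(ii) Put $Y:=Y_L$. Clearly $-Y=Y$. The curve $Y_M=[M]^{-1}(Y)$ is the complete intersection of two sections of the ample bundle $L_M:=[M]^*L$. Consider the Koszul complex
\[
0\to L_M^{-2}\to(L_M^{-1})^{\oplus2}\to\mcO_A\to\mcO_{Y_M}\to0.
\]
Since $H^i(L_M^{-k})=0$ for $i<3$ and $k\ge1$, we obtain $H^0(\mcO_{Y_M})=\CC$. This proves (a). In particular $Y$ is connected. By adjunction, $\deg K_Y=2L^3=24$, so $Y$ has genus $13$.

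Let $\sigma_1,\sigma_2$ be a basis of $H^0(L)$ consisting of eigenvectors of $\iota$. Since they cut out a smooth scheme of codimension $2$, both vanish to order exactly $1$ at every point of $Y$. Applying \eqref{eq:parity} at a point of $Y\cap A[2]$, we see that they have the same eigenvalue $\varepsilon$. Applying it at all points of $A[2]$, we get
\[
Y\cap A[2]=\{\,t\in A[2]\mid\varepsilon(-1)^{q(t)}=-1\,\}.
\]
By \eqref{eq:trace} we have $\sum_t\varepsilon(-1)^{q(t)}=16$. Thus this set has $24$ elements and $q|_R=0$, and Lemma~\ref{lem:form} gives (b).

Finally, $[-1]$ has $24$ fixed points on $Y$. The Hurwitz formula reads $24=2(2g(B)-2)+24$, which gives (c). \qed

\section{Mumford representations on plane quartics}\label{sec:mumford}

\subsection{Divisors cut out by contact conics}

Let $\mcQ:v^2-uw=0$ be a smooth quartic, as in the Introduction. The forms $u,v,w$ have no common zero, since such a point would be singular on $\mcQ$. For $s\in\Kbar$ put
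\[
u_s:=u+2sv+s^2w,\qquad v_s:=v+sw,
\]
so that $v_s^2-u_sw=v^2-uw$, and put $(u_\infty,v_\infty):=(w,v)$. As $\mcQ$ is irreducible, $u_s$ and $v_s$ have no common factor. Hence $u_s=v_s=0$ is a scheme of length $4$ contained in $\mcQ$. We regard it as a divisor $\fd_s$ on $\mcQ$, and call $(u_s,v_s)$ its Mumford representation. Let $\eta$ be the class of $\fd_0-K_{\mcQ}$.

\begin{lem}\label{lem:pencil}
\begin{enumerate}
\item[\rm(i)] We have $\dv(u_s)=2\fd_s$. The class $\eta$ has order $2$, and $|K_{\mcQ}+\eta|=\{\fd_s\mid s\in\PP^1\}$.
\item[\rm(ii)] If the divisor of a quadratic form on $\mcQ$ contains a member of $|K_{\mcQ}+\eta|$, then the form is a linear combination of $u$, $v$ and $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\ne\infty$. On $\mcQ$ we have $v_s^2=u_sw$, and $w$ does not vanish at the zeros of $u_s$. Hence $\dv(u_s)=2\fd_s$. In the same way $\dv(w)=2\fd_\infty$, and therefore $\dv(v_s)=\fd_s+\fd_\infty$. So the divisors $\fd_s$ form the moving part of the pencil cut out by $v$ and $w$, and $2\eta=0$.

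The ideal $(u_s,v_s)$ is a complete intersection, so it is the full homogeneous ideal of $\fd_s$. It contains no linear form, whence $\eta\ne0$. By Riemann--Roch, $|K_{\mcQ}+\eta|$ is then a pencil, which proves (i). The part of degree $2$ of the ideal is spanned by $u_s$ and $v_s$, which proves (ii).
\end{proof}

\subsection{The base curve and the cubic $\Delta$}

For an effective divisor $D$ of degree $2$ on $\mcQ$, let $\ell_D$ be a linear form with $\dv(\ell_D)\ge D$. It is unique up to a scalar, and we put $D^*:=\dv(\ell_D)-D$. Fix a divisor class $\theta$ of degree $2$. Since $\mcQ$ is not hyperelliptic, $D\mapsto D-\theta$ is an isomorphism from the symmetric square of $\mcQ$ onto a smooth theta divisor $\Theta\subset J$. The cotangent space of $J$ is $H^0(K_{\mcQ})$, the space of linear forms, and the conormal line of $\Theta$ at $D-\theta$ is spanned by $\ell_D$ (see \cite[Chapter~11]{BL}).

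Put $A:=A_{u,v,w}$ and $L:=\phi^*\mcO_J(\Theta)$. Then $h^0(L)=\deg\phi=2$, so $L$ has type $(1,1,2)$. The point $\eta$ lies in the kernel of the dual of $\phi$. Hence $\phi^*\Theta$ and $\phi^*(\Theta+\eta)$ are two distinct members of $|L|$, and
\[
Y_L=\phi^{-1}\bigl(\Theta\cap(\Theta+\eta)\bigr).
\]
A point of $\Theta\cap(\Theta+\eta)$ is the same as a pair $(D,D')$ of effective divisors of degree $2$ with $D-D'\sim\eta$.

\begin{lem}\label{lem:regular}
If $\Delta$ is a smooth curve, then the polarization of $A_{u,v,w}$ is regular.
\end{lem}

\begin{proof}
Since $\phi$ is \'etale, it is enough to show that $\Theta$ and $\Theta+\eta$ meet transversely. Suppose that they are tangent at $(D,D')$, so that we may take $\ell_D=\ell_{D'}=\ell$.

The divisors $D$ and $D'$ have no common point. Otherwise $\eta\sim p-p'$ for two distinct points, so that $2p\sim2p'$ and $\mcQ$ would be hyperelliptic. It follows that $\dv(\ell)=D+D'$, and so $2D\in|K_{\mcQ}+\eta|$. By Lemma~\ref{lem:pencil}~(ii), $\ell^2$ belongs to the net. But the determinant vanishes to order at least $2$ at a form of rank $1$, which contradicts the smoothness of $\Delta$.
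\end{proof}

\begin{lem}\label{lem:map}
Assume that $\Delta$ is a smooth curve, and that $\theta$ is defined over $K$ with $2\theta\sim K_{\mcQ}$. Then $L$ is symmetric, $Y_L$ is defined over $K$, and there is a non-constant morphism $Y_L/\{\pm1\}\to\Delta$ over $K$.
\end{lem}

\begin{proof}
The divisor $\Theta$ is defined over $K$, and $[-1]$ acts on it by $D\mapsto D^*$. This gives the first two assertions.

For a point $(D,D')$ of $\Theta\cap(\Theta+\eta)$, the divisor of $\ell_D\ell_{D'}$ contains $D+(D')^*\in|K_{\mcQ}+\eta|$. By Lemma~\ref{lem:pencil}~(ii), $\ell_D\ell_{D'}$ is a singular member of the net. Thus $(D,D')\mapsto\ell_D\ell_{D'}$ defines a morphism $\Theta\cap(\Theta+\eta)\to\Delta$ over $K$. Its fibers are finite, and it is invariant under $[-1]$ because $D$ and $D^*$ span the same line. Composing it with $\phi$ gives the required morphism.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:ground}}\label{sec:proofs}

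When $u=xy$, the conic $u$ is a $K$-point $[u]$ of $\Delta$. If $\Delta$ is a smooth curve, we put
\[
\delta:=3[u]-h\in\mathrm{Pic}^0(\Delta),
\]
where $h$ is the class of a line. Example~\ref{ex:main} below gives a triple $(xy,v,w)$ over $\QQ$ for which $\mcQ$ and $\Delta$ are smooth and $\delta$ has infinite order. We take this for granted in the present section.

\subsection{The proof of Theorem~\ref{thm:main}}

(i) Choose $L$ as in Proposition~\ref{prop:base}~(i). After a finite extension of $K$, the curve $Y_L$ is defined over $K$. After a further one, the genus $1$ curve $Y_L/\{\pm1\}$ has infinitely many $K$-points \cite{FJ}. Now apply Propositions~\ref{prop:base}~(ii) and~\ref{prop:criterion}.

(ii) In a family of polarized abelian threefolds of type $(1,1,2)$, the polarization is given \'etale locally on the base by a line bundle whose sections form a free module of rank $2$. The points at which the two sections vanish and have dependent differentials form a closed set, which is proper over the base. So regularity is an open condition. It is non-empty by Lemma~\ref{lem:regular} and Example~\ref{ex:main}. The moduli space is a quotient of the Siegel space $\mathfrak H_3$, hence irreducible, and the assertion follows.

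(iii) For $\tau\in\mathfrak H_3$, let
\[
A_\tau:=\CC^3/\bigl(\tau\ZZ^3+\mathrm{diag}(1,1,2)\ZZ^3\bigr),
\]
with its standard polarization of type $(1,1,2)$. A given abelian threefold $A_0$ over $K$ is isogenous over $\CC$ to a principally polarized one, and hence to some $A_{\tau_0}$. Consider the points
\[
\tau=a\,\tau_0\,{}^ta+b,\qquad a\in\mathrm{GL}_3(\QQ),\quad b={}^tb\in\mathrm{M}_3(\QQ).
\]
They are dense in $\mathfrak H_3$, because the corresponding real group acts transitively. Since $\tau\QQ^3+\QQ^3=a(\tau_0\QQ^3+\QQ^3)$, each of these $A_\tau$ is isogenous to $A_0$. By (ii), one of them has a regular polarization. It is a quotient of $A_0$ by a finite subgroup, so it is defined over a finite extension of $K$, together with its polarization and the isogeny. Now apply (i). \qed

\subsection{The proof of Theorem~\ref{thm:ground}}

(i) The equation of $\mcQ$ restricts to a square on each of the lines $x=0$ and $y=0$. Hence $\dv(x)=2\theta_1$ and $\dv(y)=2\theta_2$, with effective divisors $\theta_1,\theta_2$ defined over $K$. We have $\fd_0=\theta_1+\theta_2$, so that $\eta\sim\theta_1-\theta_2$.

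Take $\theta=\theta_1$. Then the pair $(\theta_1,\theta_2)$ shows that $0\in\Theta\cap(\Theta+\eta)$, and so $0\in Y_L$. By Lemmas~\ref{lem:regular} and~\ref{lem:map} and Proposition~\ref{prop:base}~(ii), the curve $Y_L$ is defined over $K$ and satisfies (a), (b) and (c). The curve $B=Y_L/\{\pm1\}$ has a $K$-point, namely the image of $0$. By Lemma~\ref{lem:map}, $B$ and $\Delta$ are then elliptic curves isogenous over $K$. So $B(K)$ is infinite, and Proposition~\ref{prop:criterion} applies.

(ii) Let $\mcU_0$ be the open set of pairs $(v,w)$ for which $\mcQ$ and $\Delta$ are smooth curves. Over $\mcU_0$ the cubics $\Delta$ form a family of elliptic curves with origin $[u]$, and $\delta$ is a section. By Merel's theorem \cite{merel}, there is an integer $m\ge1$ which kills the $K$-rational torsion of every elliptic curve over $K$. Let $\mcU\subset\mcU_0$ be the open set where $m\delta\ne0$. It is non-empty by Example~\ref{ex:main}. At each point of $\mcU(K)$ the class $\delta$ has infinite order, so $\Delta(K)$ is infinite.

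(iii) We work over $\CC$. Every polarization of type $(1,1,2)$ is the pull-back of a principal polarization by an isogeny of degree $2$ \cite[Section~4.1]{BL}. A general one is therefore obtained, as in Section~\ref{sec:mumford}, from a smooth quartic $f=0$ and a point $\eta$ of order $2$ of its Jacobian.

Every such $\eta$ is a difference $\theta_1-\theta_2$ of two odd theta characteristics \cite[Section~5.4]{dolgachev}. Choose coordinates so that the corresponding bitangents are $x=0$ and $y=0$. On each of these lines $f$ is a square, and we can choose the signs of the square roots so that they agree at $(0,0,1)$. They are then the restrictions of one quadratic form $v$, and $v^2-f=xyw$ for a quadratic form $w$. By the proof of (i), the triple $(xy,v,w)$ gives the point $\eta$. \qed

\subsection{The proof of Corollary~\ref{cor:twists}}

An isogeny induces isogenies between the quadratic twists. By Theorem~\ref{thm:main}~(iii), it is therefore enough to prove the following lemma. Its proof is a form of N\'eron's specialization argument.

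\begin{lem}
If $X=\Kum(A)$ has the Hilbert property over $K$, then infinitely many quadratic twists $A^d$ have a Zariski dense set of $K$-points.
\end{lem}

\begin{proof}
Let $K_1$ be any finite Galois extension of $K$ containing $K(A[3])$. We shall find such a twist with $\sqrt d\notin K_1$, which suffices.

Consider the cover $\pi\circ[3]:A_{K_1}\to X$ over $K$. The Hilbert property gives a point of $X^\circ(K)$ over which its fiber is integral (apply \cite[Proposition~3.3.1]{serre} to the Galois closure). Let $\pm P\in A(\Kbar)$ be the two points above it. Then $K(P)=K(\sqrt d)$ with $\sqrt d\notin K_1$, and $\Gal(\Kbar/K_1(\sqrt d))$ acts transitively on $[3]^{-1}(P)$.

We identify $A^d(K)$ with the group of points of $A(K(\sqrt d))$ which are negated by conjugation. This group contains $P$. It has no point of order $3$, because such a point would be defined over $K_1\cap K(\sqrt d)=K$, and so would equal its own negative.

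Suppose that $\ZZ P$ is not Zariski dense. Its closure is a proper algebraic subgroup of $A$ defined over $K$, so $e(P)=0$ for some non-zero $e\in\End_K(A)$. As $A^d(K)$ has no $3$-torsion, we may divide $e$ by a power of $3$ and assume that $e(A[3])\ne0$. Now $e$ maps $[3]^{-1}(P)$ into $A[3]\subset A(K_1)$. By transitivity, $e$ is constant on $[3]^{-1}(P)$. This gives $e(A[3])=0$, a contradiction.
\end{proof}

\section{An example}\label{sec:example}

It remains to give the triple used in Section~\ref{sec:proofs}.

\begin{ex}\label{ex:main}
Let $K=\QQ$ and
\[
u=xy,\qquad v=x^2+z^2,\qquad w=xz+yz+3y^2.
\]

(i) \emph{The quartic $\mcQ$ is smooth.} It is enough to check this modulo $2$, where its equation becomes
\[
f=x^4+z^4+x^2yz+xy^2z+xy^3.
\]
The partial derivatives are
\[
f_x=y^2(y+z),\qquad f_y=x(xz+y^2),\qquad f_z=xy(x+y).
\]
Their common zeros over $\overline{\FF}_2$ are $[1,0,0]$, $[0,0,1]$, $[0,1,1]$ and $[1,1,1]$, and $f=1$ at each of them.

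(ii) \emph{The cubic $\Delta$ is smooth.} The determinant of $2au+bv+2cw$ is
\[
\det\begin{pmatrix}b&a&c\\a&6c&c\\c&c&b\end{pmatrix}
=6b^2c-bc^2-a^2b+2ac^2-6c^3.
\]
It is divisible by neither $b$ nor $c$. On the open set $bc\ne0$, the substitution
\[
s=\frac{6b}{c},\qquad t=\frac{6(ab-c^2)}{c^2}
\]
identifies $\Delta$ with an open subset of the elliptic curve
\[
t^2=s^3-s^2-36s+36=(s-1)(s-6)(s+6).
\]
So $\Delta$ is an irreducible plane cubic of geometric genus $1$, and hence it is smooth.

(iii) \emph{The class $\delta$ has infinite order.} The line $b=0$ cuts out $2[u]+p$ on $\Delta$, where $[u]=[1,0,0]$ and $p=[3,0,1]$. Hence $\delta=[u]-p$. In the coordinates $(s,t)$ we have $[u]=(0,6)$ and $p=(0,-6)$, so $\delta$ corresponds to $2P$ with $P=(0,6)$. The duplication formula gives
\[
s(2P)=10,\qquad s(4P)=\frac{985}{144}.
\]
By the Nagell--Lutz theorem, $P$ has infinite order, and so does $\delta$.

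In particular, by Theorem~\ref{thm:ground}~(i), the Kummer threefold $\Kum(A_{u,v,w})$ attached to the quartic
\[
(x^2+z^2)^2=xy(xz+yz+3y^2)
\]
has the Hilbert property over $\QQ$.
\end{ex}

\end{document}
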